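\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{case}{Case}

\newcommand{\marked}{\mathbb{M}}
\newcommand{\punct}{\mathbb{P}}
\newcommand{\surf}{(\Sigma,\marked)}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\tg}{\mathfrak{t}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\QP}{\operatorname{QP}}
\newcommand{\qstau}{(Q(\tau),S(\tau,\bx))}
\newcommand{\qssigma}{(Q(\sigma),S(\sigma,\bx))}

\begin{document}

\title[Tagged flips and QP-mutations]{Flips of tagged triangulations and mutations of quivers with potentials: A short proof}
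\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Labardini-Fragoso's theorem that flips of tagged triangulations correspond to mutations of the associated quivers with potentials. The proof works over any field. It also covers the sphere with five punctures, which the original theorem excludes.

Two observations shorten the argument. Self-folded triangles can be recorded by diagonal weights, so that two computations account for all flips of ideal triangulations. And the error term in the Popping Theorem can be moved into the square of the Jacobian ideal, where it disappears for general reasons.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

The quivers with potentials (QPs) that Labardini-Fragoso attached to ideal triangulations in \cite{LF1}, and to tagged triangulations in \cite{LF4}, are used in the theory of stability conditions \cite{BS} and in representation theory \cite{GLFS,Lad,QZ}. Their basic property is \cite[Theorem 8.1]{LF4}: if the tagged triangulation $\sigma$ arises from $\tau$ by flipping $i$, then $\mu_i\qstau$ is right-equivalent to $\qssigma$. Closed spheres with at most five punctures are excluded from that theorem. This note gives a short proof, which is valid for the sphere with five punctures as well (Theorem~\ref{thm:main}).

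The note is arranged as follows. Section~\ref{sec:background} fixes conventions and proves two general lemmas on potentials. In Section~\ref{sec:def} we write the potential of a triangulation by one formula, in which a self-folded triangle shows up only through two diagonal weights. Thanks to this formula, the flips of ideal triangulations take two short computations, done in Section~\ref{sec:flips}. Section~\ref{sec:pop} proves the Popping Theorem, which says that the two arcs of a self-folded triangle may exchange their roles. After a rescaling of arrows, one substitution proves it when there is a boundary. On a closed surface, a second substitution leaves an error in the square of the Jacobian ideal, and such an error does not affect the right-equivalence class. The main theorem follows at once in Section~\ref{sec:main}, and non-degeneracy in Section~\ref{sec:nondeg}.

The proof in \cite{LF4} takes the ideal flips from \cite[Theorem 30]{LF1}, where they are checked along a list of gluings of puzzle pieces. It then builds a special triangulation in five topological cases, and removes the error term by an iteration designed for that triangulation. The sphere with six punctures needs separate treatment, surfaces with boundary are reached by gluing discs and restricting, and folded sides need a further case analysis. Bridgeland and Smith \cite{BS} use signed triangulations, which make this last analysis unnecessary, but they quote both the ideal flips and the Popping Theorem. For the sphere with five punctures, Gei\ss, Labardini-Fragoso and Schr\"oer \cite{GLFS} obtained the theorem up to multiplying the potential by a scalar. We do not know of an earlier proof without that scalar.

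Several ideas below are borrowed. The Popping Theorem, the idea of proving it on one convenient triangulation, the annulus of Subsection~\ref{subsec:closed} and the substitutions made there all come from \cite[Section 6]{LF4}. It is also remarked there, without details, that a boundary allows a direct argument. The deduction in Section~\ref{sec:main} follows \cite{BS}. Lemma~\ref{lem:square} is a variant of \cite[Proposition 4.10]{DWZ}, which is a non-commutative form of Tougeron's lemma. Lemma~\ref{lem:cross} is a relation of the type found by Ladkani \cite[Section 3]{Lad}. Viewing a self-folded triangle as one vertex carrying an idempotent is familiar from skewed-gentle algebras, see \cite{GLFS,QZ}. What we add is the uniform calculation with weights, and the observation that the error term is quadratic in the Jacobian ideal.

No result of \cite{LF1} or \cite{LF4} is used. We rely only on the foundational facts from \cite{DWZ} and \cite{FST} that are stated in the next section.

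\section{Background on potentials and triangulations}\label{sec:background}

\subsection{Substitutions, reduction and mutation}

Fix a field $K$. Quivers are finite and have no loops, and paths are written from left to right. We work in the complete path algebra, with trivial paths $e_k$ and arrow ideal $\m$. A \emph{potential} is an element of $\m$ taken modulo the closed span of the commutators. So in an equality of potentials, cycles may be rotated and paths that are not closed count as zero. The cyclic derivative is given on a cycle $c$ by $\partial_a c=\sum_{c=vaw}wv$.

Replacing each arrow by an element of $\m$ with the same endpoints defines an endomorphism of the complete path algebra. It is an automorphism if and only if its linear part is invertible \cite[Proposition 2.4]{DWZ}. When we describe such a \emph{substitution}, the arrows not mentioned are fixed. We write $\simeq$ for right-equivalence, that is, for the existence of an isomorphism of complete path algebras that fixes the $e_k$ and matches the potentials.

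Every QP is right-equivalent to the direct sum of a trivial QP and a reduced QP. The latter, its \emph{reduced part}, is unique up to right-equivalence \cite[Theorem 4.6]{DWZ}. We write $S\approx S'$ if the reduced parts are right-equivalent.

Let $k$ be a vertex on no $2$-cycle. The \emph{premutation} at $k$ adds an arrow $[\beta\gamma]$ for each path $\beta\gamma$ with middle vertex $k$, and replaces each arrow $\alpha$ at $k$ by an opposite arrow $\alpha^*$. In the potential it replaces each $\beta\gamma$ by $[\beta\gamma]$ and adds $\sum\gamma^*\beta^*[\beta\gamma]$. The \emph{mutation} $\mu_k$ is the reduced part of the premutation. It is well defined on right-equivalence classes, and involutive on those of reduced QPs \cite[Corollary 5.4 and Theorem 5.7]{DWZ}. Since the trivial summand has no arrows at $k$, a QP and its reduced part have the same mutation at $k$.

Let $I$ and $I'$ be disjoint sets of vertices. A \emph{block} $\alpha:I\to I'$ is a sum of arrows, one from each $k\in I$ to each $l\in I'$. It is zero if $I$ or $I'$ is empty. A \emph{unit} on $I$ is an element $c=\sum_{k\in I}c_ke_k$ with all $c_k\in K^\times$, and we put $c^{-1}=\sum_{k\in I}c_k^{-1}e_k$. Blocks are handled like arrows. The substitution $\alpha\mapsto f$ means $e_k\alpha e_l\mapsto e_kfe_l$, and $\partial_\alpha$ is the sum of the derivatives with respect to the arrows of $\alpha$. The formula for premutation holds verbatim for blocks $\beta$ into $\{k\}$ and $\gamma$ out of $\{k\}$. In expressions such as $F(\alpha_1,\alpha_2)$ we display only the arguments that matter.

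\begin{lemma}\label{lem:elim}
Let $\alpha_n,\delta_n$ $(1\leq n\leq N)$ be pairs of opposite blocks, no two of the $2N$ blocks sharing an arrow, and let $c_n,c_n'$ be units on the source and target of $\alpha_n$. Suppose that the potential $F$ involves no $\delta_n$, and that the elements $\omega_n\in\m$, parallel to $\alpha_n$, involve none of the $2N$ blocks. Then
\[
\sum_n c_n(\alpha_n-\omega_n)c_n'\,\delta_n+F(\alpha_1,\ldots,\alpha_N)\ \approx\ F(\omega_1,\ldots,\omega_N),
\]
where on the right the $2N$ blocks are deleted from the quiver.
\end{lemma}

\begin{proof}
Absorb the units into the $\delta_n$ and substitute $\alpha_n\mapsto\alpha_n+\omega_n$. The result has the form $\sum\alpha_n(\delta_n+f_n)+F(\omega_1,\ldots,\omega_N)$, where the $f_n\in\m$ involve none of $\delta_1,\ldots,\delta_N$. Now $\delta_n\mapsto\delta_n-f_n$ splits off the trivial potential $\sum\alpha_n\delta_n$.
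\end{proof}

\subsection{The square of the Jacobian ideal}

For a potential $S$, let $J(S)$ be the set of all series $\sum c_{v,a,w}\,v(\partial_aS)w$ with coefficients in $K$, indexed by arrows $a$ and paths $v,w$. This two-sided ideal is the only form of the Jacobian ideal that we need. If $U$ or $V$ lies in $\m$, then $z=\sum_{n\geq0}U^n(z-UzV)V^n$ for every $z$, and therefore
\begin{equation}\label{eq:geometric}
z-UzV\in J(S)\quad\Longrightarrow\quad z\in J(S).
\end{equation}

For reduced QPs the next lemma is contained in \cite[Proposition 4.10]{DWZ}. Its proof is Newton's method.

\begin{lemma}\label{lem:square}
If $E\in J(S)\,\m\,J(S)$, then $S+E\simeq S$.
\end{lemma}

\begin{proof}
Let $\mathcal{V}_n$ consist of the potentials that are series in the products $v(\partial_aS)w(\partial_bS)$, where the paths $v,w$ have total length at least $n$. By hypothesis $E\in\mathcal{V}_1$.

Suppose $E\in\mathcal{V}_n$ with $n\geq1$. Collecting terms gives $E=\sum_b\xi_b\,\partial_bS$, where $\xi_b\in\m^{n+1}$ is parallel to $b$ and is a series in the corresponding products $v(\partial_aS)w$. Let $\varphi$ be the automorphism $b\mapsto b-\xi_b$. In the expansion of $\varphi(S)$, the terms with exactly one factor $\xi$ add up to $-E$. Hence $\varphi(S+E)-S$ is made of terms of three kinds:
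\begin{itemize}
\item terms with at least two factors $\xi$;
\item terms $v(\partial_aS)w(\partial_bS)$ of $E$ with one arrow of a derivative replaced by a $\xi$;
\item terms $v(\partial_aS)w(\partial_bS)$ of $E$ with one arrow of $v$ or $w$ replaced by a $\xi$.
\end{itemize}
Each $\xi$ brings an intact derivative and at least $n$ further arrows. So each of these terms has two intact derivatives and at least $2n$ arrows outside them, and $\varphi(S+E)\in S+\mathcal{V}_{2n}$.

Apply this step for $n=1,2,4,\ldots$. The automorphism used at stage $n$ is the identity modulo $\m^{n+1}$, so the composites converge to an automorphism. It takes $S+E$ to $S$.
\end{proof}

\subsection{Tagged triangulations and signs}

Throughout, $\surf$ is a compact connected oriented surface with marked points, as in \cite{FST}, and $\punct$ is its set of punctures. We make the standing assumption of \cite[Section 1]{LF4}: $\surf$ is not an unpunctured monogon, digon or triangle, a once-punctured monogon or digon, or a closed sphere with at most four punctures.

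A self-folded triangle consists of a \emph{folded side} and an \emph{enclosing loop}, and we call the puncture inside it \emph{enclosed}. In an ideal triangulation, every arc other than a folded side can be flipped. In a tagged triangulation $\tau$, every tagged arc $i$ can be flipped, the result being the only other tagged triangulation that contains $\tau\setminus\{i\}$.

A function $\epsilon:\punct\to\{\pm1\}$ gives a map $\tg_\epsilon$ from ordinary arcs to tagged arcs, in two steps. First, a loop cutting out a monogon with a single puncture $q$ is replaced by the radius of that monogon, notched at $q$; all other ends of arcs are tagged plain. Second, all tags are reversed at the punctures where $\epsilon=-1$. The following facts are from \cite[Proposition 3.8, Sections 7 and 9]{FST}; see also \cite[Section 8]{BS}.

\begin{prop}\label{prop:FST}
\begin{enumerate}
\item The map $\tg_\epsilon$ is injective and takes ideal triangulations to tagged triangulations.
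\item Every tagged triangulation equals $\tg_\epsilon(T)$ for a unique ideal triangulation $T$, with $\epsilon$ unique up to arbitrary changes at the enclosed punctures of $T$. Changing $\epsilon$ at one of them interchanges the images of the two arcs of its self-folded triangle, and keeps the images of the other arcs of $T$.
\item Any two ideal triangulations are connected by flips of ideal triangulations.
\end{enumerate}
\end{prop}

\section{One formula for $\qstau$}\label{sec:def}

Let $T$ be an ideal triangulation and $\by=(y_p)_{p\in\punct}$ a family of non-zero scalars. To each side $k$ of a non-self-folded triangle we attach a set of arcs $\bar k$ and two \emph{weights}:
\[
\begin{array}{l|c|c|c}
 & \bar k & d_k & u_k\\ \hline
k\text{ encloses the folded side $i$ and the puncture $q$} & \{k,i\} & e_k-y_q^{-1}e_i & e_i\\
k\text{ is any other arc} & \{k\} & e_k & e_k\\
k\text{ is a boundary segment} & \varnothing & 0 & 0
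\end{array}
\]
In every case $d_k$ is a unit on $\bar k$.

By a \emph{corner} $\alpha:k\to l$ we mean a corner of a non-self-folded triangle in which the side $l$ follows the side $k$ clockwise. The quiver $\hQ(T)$ has vertex set $T$ and one block $\alpha:\bar k\to\bar l$ for each corner $\alpha:k\to l$.

\begin{defi}\label{def:potential}
We put
\begin{equation}\label{eq:potential}
\hS(T,\by)=\sum_{\triangle}\alpha_1d_{k_1}\alpha_2d_{k_2}\alpha_3d_{k_3}
+\sum_{p}y_p\,\alpha_1u_{k_1}\alpha_2u_{k_2}\cdots\alpha_nu_{k_n}.
\end{equation}
The sums run over the non-self-folded triangles $\triangle$ and over the punctures $p$ that are not enclosed. In each term, $\alpha_1,\alpha_2,\ldots$ are the successive corners of $\triangle$, respectively the successive corners around $p$, and $\alpha_\nu$ ends at $k_\nu$.
\end{defi}

Thus a corner occurs once in the term of its triangle, once in the term of its vertex if that vertex is a puncture, and nowhere else. Two opposite corners $k\to l$ and $l\to k$ lie in different triangles and together make a full turn around a puncture. So the $2$-cycles of $\hQ(T)$ share no arrows, and each appears in \eqref{eq:potential} with a non-zero coefficient. Hence the reduced part of $(\hQ(T),\hS(T,\by))$ has no $2$-cycles.

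From now on we fix non-zero scalars $\bx=(x_p)_{p\in\punct}$.

\begin{defi}\label{def:QP}
For $\epsilon:\punct\to\{\pm1\}$ put $y_p=\epsilon(p)x_p$, and let $\QP(T,\epsilon)$ be the reduced part of $(\hQ(T),\hS(T,\by))$ with each vertex $k$ renamed $\tg_\epsilon(k)$. For a tagged triangulation $\tau$ we set
\[
\qstau=\QP(T,\epsilon),
\]
where $\tau=\tg_\epsilon(T)$ and $\epsilon=1$ at all enclosed punctures.
\end{defi}

\begin{remark}
This is exactly the QP of \cite[Definitions 3.1 and 3.2]{LF4}. Indeed, the term of a triangle with a boundary side vanishes. Expanding the weights in the term of an interior triangle $\triangle$ gives the cycle $\hS^\triangle$ of \cite{LF4}; the cycle $\hS^q$, with coefficient $-y_q^{-1}$, for each puncture $q$ enclosed by a side of $\triangle$; and the cycle $\widehat{U}^\triangle$, with coefficient $y_q^{-1}y_{q'}^{-1}$, if there are two such punctures. In the second sum, the weights $u_k$ make the cycle around $p$ pass through folded sides and skip enclosing loops, as $\hS^p$ does.
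\end{remark}

\section{Flips of ideal triangulations: Two computations}\label{sec:flips}

The next statement is \cite[Theorem 30]{LF1}. In the proof, the sides around the flipped arc may be enclosing loops or boundary segments, and marked points may coincide. None of this affects the formulas.

\begin{thm}\label{thm:flip}
If the ideal triangulation $T'$ is obtained from $T$ by flipping an arc $k$ that is not a folded side, then $\mu_{\tg_\epsilon(k)}\QP(T,\epsilon)\simeq\QP(T',\epsilon)$ for every $\epsilon$.
\end{thm}

\begin{proof}
Let $k'$ be the new arc; as usual, the mutated vertex takes its name. Both sides are relabelled by the same map $\tg_\epsilon$, which we can therefore ignore. Mutation is involutive, so $T$ and $T'$ may be interchanged. This leaves two cases. In each, $k$ lies on no $2$-cycle of $\hQ(T)$, and we show that the premutation of $\hS(T,\by)$ has the same reduced part as $\hS(T',\by)$.

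\begin{case}
Neither $k$ nor $k'$ is an enclosing loop. Then $k$ lies in two non-self-folded triangles, with corners $\alpha_n:s_n\to r_n$, $\beta_n:r_n\to k$ and $\gamma_n:k\to s_n$ for $n=1,2$. The two triangles at $k'$ are not self-folded either, so $r_1,r_2\notin\{s_1,s_2\}$. We have
\[
\hS(T,\by)=\sum_{n=1}^2 d_{s_n}\alpha_nd_{r_n}\beta_n\gamma_n+F(\alpha_1,\alpha_2,\beta_1\gamma_2,\beta_2\gamma_1),
\]
where $F$ collects the terms of the punctures and of the other triangles. Premutate at $k$, and then substitute $\gamma_n^*\mapsto(-1)^nd_{s_n}\gamma_n^*$ and $\beta_n^*\mapsto(-1)^{n+1}\beta_n^*d_{r_n}$. The result is
\begin{multline*}
\sum_{n=1}^2 d_{s_n}(\alpha_n-\gamma_n^*\beta_n^*)d_{r_n}[\beta_n\gamma_n]\\
+d_{s_2}\gamma_2^*\beta_1^*d_{r_1}[\beta_1\gamma_2]+d_{s_1}\gamma_1^*\beta_2^*d_{r_2}[\beta_2\gamma_1]
+F(\alpha_1,\alpha_2,[\beta_1\gamma_2],[\beta_2\gamma_1]).
\end{multline*}
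Lemma~\ref{lem:elim} deletes the first line and replaces $\alpha_n$ by $\gamma_n^*\beta_n^*$ in the second. What remains is $\hS(T',\by)$ on $\hQ(T')$. Indeed, the two cubic terms are those of the new triangles, and the flip splits the corner $\alpha_n$ into $\gamma_n^*$ and $\beta_n^*$, while it merges the two corners at each end of $k$ into one.
\end{case}

\begin{case}
The arc $k$ encloses a folded side $i$ and a puncture $q$. Let $\alpha:s\to r$, $\beta:r\to k$ and $\gamma:k\to s$ be the corners of the triangle outside $k$; here $r\neq s$. Write $\beta=\beta_k+\beta_i$ and $\gamma=\gamma_k+\gamma_i$ according to the two elements of $\bar k$. Then
\[
\hS(T,\by)=d_s\alpha d_r\,(\beta_k\gamma_k-y_q^{-1}\beta_i\gamma_i)+F(\alpha,\beta_i\gamma_i).
\]
Premutate at $k$, and then substitute $\gamma_k^*\mapsto-d_s\gamma_k^*$ and $\beta_k^*\mapsto\beta_k^*d_r$. The block $[\beta_k\gamma_k]$ now occurs only in $d_s(\alpha-\gamma_k^*\beta_k^*)d_r[\beta_k\gamma_k]$, so Lemma~\ref{lem:elim} leaves
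\begin{equation}\label{eq:digon}
-y_q^{-1}d_s\gamma_k^*\beta_k^*d_r\beta_i\gamma_i+F(\gamma_k^*\beta_k^*,\beta_i\gamma_i).
\end{equation}
In $T'$ there are two corners at $q$, say $\rho:i\to k'$ and $\rho':k'\to i$. The new triangles have corners $\beta_k^*,\beta_i,\rho$ and $\gamma_k^*,\rho',\gamma_i$, so
\[
\hS(T',\by)=(y_q\rho'+\beta_k^*d_r\beta_i)\rho+d_s\gamma_k^*\rho'\gamma_i+F(\gamma_k^*\beta_k^*,\beta_i\gamma_i).
\]
Lemma~\ref{lem:elim} deletes the first summand and replaces $\rho'$ by $-y_q^{-1}\beta_k^*d_r\beta_i$. This gives \eqref{eq:digon} again.
\end{case}

The theorem follows.
\end{proof}

\section{The Popping Theorem: Statement and proof}\label{sec:pop}

\subsection{Statement and first reductions}

\begin{thm}[Popping Theorem]\label{thm:pop}
Let $q$ be an enclosed puncture of the ideal triangulation $T$. If $\epsilon$ and $\epsilon'$ differ only at $q$, then $\QP(T,\epsilon)\simeq\QP(T,\epsilon')$.
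\end{thm}

The proof occupies the rest of this section. Let $i$ be the folded side at $q$, let $j$ be its enclosing loop, and let $p$ be the base point of $j$. Let $\triangle$ be the triangle outside $j$, with corners
\[
\alpha:k\to l,\qquad\beta:l\to j,\qquad\gamma:j\to k.
\]
We may assume $\epsilon(q)=1$. Put $S=\hS(T,\by)$, with $\by$ obtained from $\epsilon$ as in Definition~\ref{def:QP}.

Passing to $\epsilon'$ interchanges the names of $i$ and $j$ and changes the sign of $y_q$. The quiver $\hQ(T)$ is symmetric in $i$ and $j$, so the only effect is to replace the weights
\[
d_j=e_j-x_q^{-1}e_i,\quad u_j=e_i\qquad\text{by}\qquad d_j'=e_i+x_q^{-1}e_j,\quad u_j'=e_j.
\]
These weights occur precisely between $\beta$ and $\gamma$. The substitution $\beta\mapsto\beta(x_qe_j-x_q^{-1}e_i)$ turns $d_j'$ into $d_j$, and $u_j'$ into $x_qe_j=u_j+x_qd_j$. So it suffices to prove
\begin{equation}\label{eq:goal}
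S\simeq W,\quad\text{where $W$ is $S$ with $u_j$ replaced by $u_j+x_qd_j$.}
\end{equation}

If $p\in\partial\Sigma$, then $u_j$ does not occur and $W=S$. Assume from now on that $p$ is a puncture, and write its term in $S$ as $\beta u_j\gamma\,\Gamma$, with $y_p$ included in $\Gamma$. Then $W-S=x_q\beta d_j\gamma\,\Gamma$. The term of $\triangle$ is $\beta d_j\gamma\,d_k\alpha d_l$. Hence
\begin{equation}\label{eq:shear}
\varphi:\ \alpha\mapsto\alpha+x_qd_k^{-1}\Gamma d_l^{-1}\quad\text{adds $W-S$ to the term of $\triangle$.}
\end{equation}
It remains to control the effect of $\varphi$ on the other term containing $\alpha$, if there is one.

For this we are free to change $T$ outside the self-folded triangle. Let $\Sigma'$ be the surface left after cutting out the monogon bounded by $j$. By Proposition~\ref{prop:FST}(3) applied to $\Sigma'$, any two ideal triangulations containing $i$ and $j$ are connected by flips that keep $i$ and $j$. The maps $\tg_\epsilon$ and $\tg_{\epsilon'}$ agree on all the flipped arcs. By Theorem~\ref{thm:flip}, these flips therefore apply the same mutations to $\QP(T,\epsilon)$ and to $\QP(T,\epsilon')$. Thus it is enough to prove \eqref{eq:goal} for one triangulation of $\Sigma'$.

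\subsection{Closed surfaces}\label{subsec:closed}

Suppose $\partial\Sigma=\varnothing$. We arrange that $k$ and $l$ are loops at $p$, and that behind $k$ lies an unpunctured annulus.

Choose a loop $k$ at $p$ in $\Sigma'$. In positive genus, take it non-separating. In genus zero, let it surround all but one of the punctures of $\Sigma'$; it surrounds at least two, since $|\punct|\geq5$. Cut $\Sigma'$ along $k$. One copy of $k$ forms a boundary circle together with $j$. A loop $l$ parallel to this circle cuts off a triangle $\triangle$ with sides $j,k,l$. Of the two possible base points of $l$ on the circle, take the one for which $k$ follows $j$ in $\triangle$. Now remove $\triangle$.

The other copy of $k$ is a boundary circle with one marked point. Its component contains a second marked point $p'$, namely the base point of $l$ in positive genus, and a puncture in genus zero. Let $h$ be a loop at $p'$ that bounds an unpunctured annulus together with $k$. Beyond $h$ lies either $l$ or a further puncture, so $h$ is an arc of $\surf$, possibly equal to $l$. Triangulate the annulus by two arcs $s,t$, and complete to an ideal triangulation $T$ in any way. The corners of $\triangle$ and of the annulus are
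\[
\xymatrix@R=1.3pc@C=3pc{
j \ar[dr]^{\gamma} & & s \ar@<-0.6ex>[dd]_{a} \ar@<0.6ex>[dd]^{b} & \\
 & k \ar[dl]^{\alpha} \ar[ur]^{\eta} & & h \ar[ul]_{\lambda}\\
l \ar[uu]^{\beta} & & t \ar[ul]^{\eta'} \ar[ur]_{\lambda'} &
}
\]
where the two triangles of the annulus have corners $\eta,a,\eta'$ and $\lambda,b,\lambda'$. None of $k,s,t$ is an enclosing loop, so these two triangles contribute $\eta a\eta'+\lambda b\lambda'd_h$ to $S$ and to $W$. Elsewhere their six corners occur only in the paths
\[
X=\eta b\eta'\qquad\text{and}\qquad Y=\lambda a\lambda',
\]
which go around the two marked points of the annulus. Each of $X$ and $Y$ occurs exactly once in \eqref{eq:potential}.

Around $p$, the corner $\gamma$ is followed by $\eta,b,\eta',\alpha$. So $\Gamma=X\alpha\Lambda$, where $\Lambda$ does not involve $\alpha$, and involves the corners of the annulus only through $Y$, if at all.

\begin{lemma}\label{lem:cross}
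The elements $z=\eta b\lambda'$ and $z'=\lambda b\eta'$, which cross the annulus, lie in $J(W)$.
\end{lemma}

\begin{proof}
The term of $W$ containing $X$ is $XU$, with $U=x_q\alpha\Lambda\beta e_j\gamma\in\m$. Write the term containing $Y$ as $YV$. Whether or not these are the same term, we have
\begin{align*}
\partial_{\eta'}W&=\eta a+U\eta b, & \partial_\lambda W&=b\lambda'd_h+a\lambda'V,\\
\partial_{\eta}W&=a\eta'+b\eta'U, & \partial_{\lambda'}W&=d_h\lambda b+V\lambda a.
\end{align*}
Therefore $J(W)$ contains
\[
\eta(\partial_\lambda W)-(\partial_{\eta'}W)\lambda'V=zd_h-UzV
\quad\text{and}\quad
(\partial_{\lambda'}W)\eta'-V\lambda(\partial_\eta W)=d_hz'-Vz'U.
\]
Multiply by $d_h^{-1}$ and apply \eqref{eq:geometric}.
\end{proof}

We can now prove \eqref{eq:goal}. The substitution \eqref{eq:shear} is $\alpha\mapsto\alpha+x_qX\alpha\Lambda d_l^{-1}$. Its linear part is the identity, so it is an automorphism. Apart from the term of $\triangle$, it changes only the term $\beta u_j\gamma X\alpha\Lambda$ of $p$. Hence
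\[
\varphi(S)=W+X\Theta X,\qquad\text{where}\quad\Theta=x_q\,\alpha\Lambda d_l^{-1}\Lambda\,\beta u_j\gamma\in\m.
\]
Next apply the automorphism $\psi:a\mapsto a-b\eta'\,\Theta\,\eta b$. It satisfies
\[
\psi(\eta a\eta')=\eta a\eta'-X\Theta X,\qquad\psi(Y)=Y-z'\Theta z.
\]
Outside the term $\eta a\eta'$, the potential $W+X\Theta X$ involves $a$ only through $Y$. So $\psi\varphi(S)=W+E$, where $E$ is a finite sum of products each containing the factor $z'\Theta z$. By Lemma~\ref{lem:cross}, $E\in J(W)\,\m\,J(W)$. Lemma~\ref{lem:square} gives $S\simeq W+E\simeq W$.

\begin{ex}
On the sphere with five punctures, $j$, $l$ and $h$ are all enclosing loops, and the diagram above shows every corner. The potential is
\[
S=\beta d_j\gamma\alpha d_l+\eta a\eta'+\lambda b\lambda'd_h+y_p\,\beta u_j\gamma X\alpha u_l+y_{p'}Yu_h.
\]
Here $\Lambda=y_pu_l$ and $V=y_{p'}u_h$ do not lie in $\m$. This does no harm, because the argument needs only $U,\Theta\in\m$.\hfill$\blacktriangle$
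\end{ex}

\subsection{Surfaces with boundary}

Suppose $\partial\Sigma\neq\varnothing$. Join $p$ to a marked point $p'\in\partial\Sigma$ by an arc in $\Sigma'$. Thickening the union of this arc and $j$ gives a triangle $\triangle$ with side $j$ and opposite vertex $p'$. Let $T$ be an ideal triangulation containing $i$ and $\triangle$. The corner $\alpha$ is at the boundary point $p'$, so it occurs only in the term of $\triangle$. In particular $\Gamma$ does not involve $\alpha$, and $\varphi$ is an automorphism. By \eqref{eq:shear}, $\varphi(S)=W$. This completes the proof of Theorem~\ref{thm:pop}.\qed

\section{Tagged flips $\leftrightarrow$ QP-mutations}\label{sec:main}

Our standing assumption on $\surf$ admits all the surfaces of \cite[Theorem 8.1]{LF4}, and also the closed sphere with five punctures. The field $K$ and the non-zero scalars $\bx$ are arbitrary.

\begin{thm}\label{thm:main}
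Let $\tau$ be a tagged triangulation of $\surf$, and let $\sigma$ be obtained from it by flipping the tagged arc $i$. Then $\mu_i\qstau$ is right-equivalent to $\qssigma$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:FST}(2) and Theorem~\ref{thm:pop}, the right-equivalence class of $\QP(T,\epsilon)$ depends only on the tagged triangulation $\tg_\epsilon(T)$.

Write $\tau=\tg_\epsilon(T)$ and $i=\tg_\epsilon(k)$. If $k$ is a folded side, change $\epsilon$ at its enclosed puncture; then $i$ becomes the image of the enclosing loop. So we may assume that $k$ is not a folded side. Let $T'$ be the flip of $T$ at $k$. The tagged triangulation $\tg_\epsilon(T')$ contains $\tau\setminus\{i\}$ but not $i$, so it is $\sigma$. Theorem~\ref{thm:flip} now gives
\[
\mu_i\qstau\simeq\mu_i\QP(T,\epsilon)\simeq\QP(T',\epsilon)\simeq\qssigma.\qedhere
\]
\end{proof}

\section{Non-degeneracy}\label{sec:nondeg}

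We recover \cite[Corollary 9.1]{LF4}, together with the case of the five-punctured sphere, which is due to \cite{GLFS}.

\begin{coro}
For every tagged triangulation $\tau$ of $\surf$, the QP $\qstau$ is non-degenerate.
\end{coro}

\begin{proof}
By Theorem~\ref{thm:main} and induction, every sequence of mutations leads, up to right-equivalence, to the QP of a tagged triangulation. Such a QP has no $2$-cycles.
\end{proof}

\begin{thebibliography}{GLFS}

\bibitem[BS]{BS} T. Bridgeland, I. Smith. \emph{Quadratic differentials as stability conditions}. Publ. Math. IH\'ES 121 (2015), 155--278. arXiv:1302.7030.

\bibitem[DWZ]{DWZ} H. Derksen, J. Weyman, A. Zelevinsky. \emph{Quivers with potentials and their representations I: Mutations}. Selecta Math. (N.S.) 14 (2008), 59--119. arXiv:0704.0649.

\bibitem[FST]{FST} S. Fomin, M. Shapiro, D. Thurston. \emph{Cluster algebras and triangulated surfaces. Part I: Cluster complexes}. Acta Math. 201 (2008), 83--146.

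\bibitem[GLFS]{GLFS} C. Gei\ss, D. Labardini-Fragoso, J. Schr\"oer. \emph{The representation type of Jacobian algebras}. Adv. Math. 290 (2016), 364--452. arXiv:1308.0478.

\bibitem[LF1]{LF1} D. Labardini-Fragoso. \emph{Quivers with potentials associated to triangulated surfaces}. Proc. London Math. Soc. 98 (2009), 797--839. arXiv:0803.1328.

\bibitem[LF4]{LF4} D. Labardini-Fragoso. \emph{Quivers with potentials associated to triangulated surfaces, Part IV: Removing boundary assumptions}. Selecta Math. (N.S.) 22 (2016), 145--189. arXiv:1206.1798.

\bibitem[Lad]{Lad} S. Ladkani. \emph{On Jacobian algebras from closed surfaces}. arXiv:1207.3778.

\bibitem[QZ]{QZ} Y. Qiu, Y. Zhou. \emph{Cluster categories for marked surfaces: punctured case}. Compos. Math. 153 (2017), 1779--1819. arXiv:1311.0010.

\end{thebibliography}

\end{document}
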